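\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\sminus}{\smallsetminus}
\newcommand{\head}[1]{\medskip\noindent{\bfseries #1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Gth}{High-Dimensional Theorem}
\newtheorem*{CorT}{Corollary of Theorem 2}
\newtheorem*{BHth}{Bukh--Hubard Theorem}
\newtheorem*{Vth}{Viro Theorem}
\newtheorem*{VKth}{Van Kampen Theorem}

\title{Lines and circles joining edges of a spatial graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every drawing in $\R^3$ of a graph with $n$ vertices and
$m\ge16n$ edges contains at least $m^6/(10^6n^4)$ quadruples of disjoint
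edges met by a line. The estimate is optimal up to the constant. It
removes the logarithmic factor from the space crossing lemma of Bukh and
Hubard, as they predicted. We obtain estimates of optimal order also for
circles meeting 6 edges, and for lines and circles meeting faces of a
$k$-dimensional complex in $\R^{2k+1}$. The proofs start from Viro's
expression of the number of lines meeting 4 curves in a given order as a
product of two linking numbers. We replace curves by stresses of the
graph, read the product as a tensor product of two bilinear forms, and
find its rank.
\end{abstract}

\section{Introduction}\label{s1}

Draw a graph in the 3-space and look for lines which meet four of its
edges, no two of them adjacent. If the graph is planar, such lines can be
avoided: put it on a round sphere, which a line meets at most twice. In a
graph with many edges they cannot be avoided, because its cycles have to
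be linked.

How many such lines must there be? Bukh and Hubard raised this question
in 2011, and their lower and upper bounds differ by the square of a
logarithm. Below we show that the upper bound is the true one. The same
method answers the corresponding questions about circles and about
complexes of higher dimension.

\subsection{In Euclidean 3-Space}\label{s1.1}

\head{Drawings and Space Crossings.}
All graphs are finite, non-empty and simple. A \emph{spatial drawing} of
a graph is any continuous map of it to $\R^3$. Edges are called
\emph{disjoint} if they have no common vertex in the graph. A \emph{space
crossing} of a drawing is a set of four pairwise disjoint edges whose
images are met by one line. A quadruple met by several lines is counted
once, so our lower bounds hold also if each of these lines is counted.
The \emph{space crossing number} $\crn_4(G)$ is the least number of space
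crossings in a spatial drawing of $G$.

\begin{thm}[On Lines Meeting 4 Edges]\label{T1}
For any graph $G$ with $n$ vertices and $m\ge16n$ edges,
$$\crn_4(G)\ge\frac{m^6}{10^6\,n^4}.$$
\end{thm}

\head{Exactness of the Order of Magnitude.}
For all $n$ and $m\le\binom n2$ there is a graph with $n$ vertices and
$m$ edges which has a drawing, even with straight edges, with at most
$6720\,m^6/n^4$ space crossings, see \cite{BH}. Thus only the constants
in Theorem \ref{T1} can be improved.

Transferring a planar drawing to a round sphere shows that
$\crn_4(G)\le\binom{\crn(G)}2$, where $\crn(G)$ is the usual crossing
number \cite{BH}. Hence Theorem \ref{T1} contains, up to constants, the
classical crossing lemma $\crn(G)\ge c\,m^3/n^2$ of \cite{ACNS} and
\cite{L}.

\head{Connecting Two Graphs.}
Theorem \ref{T1} is deduced from a statement in which nothing is lost,
not even a constant. Write $a_+=\max(a,0)$. The \emph{excess} of a graph
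$G$ with $n\ge3$ vertices and $m$ edges is
$$\varepsilon(G)=(m-3n+6)_+.$$
A line meets sets $A_1,\dots,A_4$ \emph{in this order} if it contains
points $a_i\in A_i$ with $a_1\le a_2\le a_3\le a_4$ for one of its two
orientations.

\begin{thm}[On Lines Meeting 2 Graphs]\label{T2}
Let $G_1$, $G_2$ be vertex-disjoint graphs, with at least three vertices
each, drawn in $\R^3$. Consider the quadruples $(e_1,e_2,e_3,e_4)$ of
pairwise disjoint edges, with $e_1,e_2$ in $G_1$ and $e_3,e_4$ in $G_2$,
which are met by a line in this order. The number of different middle
pairs $(e_2,e_3)$ of these quadruples is at least
$$\varepsilon(G_1)\,\varepsilon(G_2).$$
\end{thm}

In a planar drawing, all but at most $3n-6$ edges are crossed. Here is
the spatial counterpart of this fact.

\begin{CorT}
In any spatial drawing of a graph with $n$ vertices and $m$ edges, all
but at most $6mn$ pairs of disjoint edges are contained in space
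crossings.
\end{CorT}

\head{Examples: Equality in Theorem \ref{T2}.}
Suppose that $\crn(G_i)=\varepsilon(G_i)$ for $i=1,2$. This holds for
$K_5$ and $K_6$. It holds also for any simple graph obtained from a
quadrangulation of the sphere by adding both diagonals of each face,
since such a graph has $4n-8$ edges and is drawn with $n-2$ crossings.
Embed $G_i$ in $\R^3$ so that its vertical projection has $\crn(G_i)$
crossings, and move $G_2$ far upwards. Lines meeting both graphs become
almost vertical. By compactness, in any quadruple from Theorem \ref{T2}
the edge $e_1$ then passes under $e_2$, and $e_3$ passes under $e_4$. So
there are exactly $\varepsilon(G_1)\varepsilon(G_2)$ such quadruples.

\head{The Role of Order.}
The order is absent from Theorem \ref{T1}, but our proof depends on it.
It divides the four edges into the middle pair $(e_2,e_3)$ and the outer
pair $(e_1,e_4)$, each having one edge in $G_1$ and one in $G_2$. The
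numbers of lines thus form a square matrix, with rows indexed by the
middle pairs and columns by the outer ones. On a suitable subspace this
matrix is the tensor product of two linking forms, so its rank is a
product as well.

\subsection{Connecting by Circles}\label{s1.2}

A \emph{circular crossing} is a set of six pairwise disjoint edges whose
images are met by one circle or line.

\begin{thm}[On Circles Meeting 6 Edges]\label{T3}
There is a constant $c>0$ such that any spatial drawing of a graph with
$n$ vertices and $m\ge1350n$ edges has at least $c\,m^9/n^6$ circular
crossings.
\end{thm}

This order of magnitude is exact too, by the examples in the next
subsection.

\subsection{In High-Dimensional Spaces}\label{s1.3}

Let $k\ge1$. By a \emph{$k$-complex} we mean a finite simplicial complex
of dimension at most $k$. Let $m$ be the number of its $k$-faces and $n$
the number of its $(k-1)$-faces. A \emph{drawing} is a continuous map of
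the complex to $\R^{2k+1}$. Space crossings and circular crossings are
defined as above, with $k$-faces in place of edges.

\begin{Gth}\label{GT1}
Any drawing of a $k$-complex with $m\ge(6k+10)n>0$ has at least
$$\frac1{192\,(3k+5)^{2k+2}}\left(\frac{m^{k+2}}{n^{k+1}}\right)^2$$
space crossings.
\end{Gth}

\begin{Gth}\label{GT2}
Let $K_1$, $K_2$ be vertex-disjoint $k$-complexes drawn in $\R^{2k+1}$,
where $K_i$ has $m_i$ faces of dimension $k$ and $n_i$ faces of dimension
$k-1$. Consider the quadruples $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ of
pairwise disjoint $k$-faces, with $\sigma_1,\sigma_2$ in $K_1$ and
$\sigma_3,\sigma_4$ in $K_2$, which are met by a line in this order. The
number of different middle pairs $(\sigma_2,\sigma_3)$ of these
quadruples is at least
$$(m_1-(k+2)n_1)_+\,(m_2-(k+2)n_2)_+.$$
\end{Gth}

\begin{Gth}\label{GT3}
There are constants $c_k,C_k>0$ such that any drawing of a $k$-complex
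with $m\ge C_kn>0$ has at least
$$c_k\left(\frac{m^{k+2}}{n^{k+1}}\right)^3$$
circular crossings.
\end{Gth}

\head{Examples: Small Simplices Far Apart.}
Take $M$ disjoint copies of the $k$-skeleton of a simplex with $t>k$
vertices. Then $m^{k+2}/n^{k+1}$ equals $Mt^{2k+2}$ up to a factor
bounded in terms of $k$. Choose $M$ points, no three on a line and no four
on a circle, and draw the copies in small balls around them. A line meets
at most two of the balls, and a circle at most three. So the drawing has
$O_k(M^2t^{4k+4})$ space crossings and $O_k(M^3t^{6k+6})$ circular
crossings. Hence Theorem \ref{T3} and High-Dimensional Theorems \ref{GT1}
and \ref{GT3} are exact up to constants, whatever the size of the ratio
$m/n$.

\subsection{Space Crossings in Literature}\label{s1.4}

The space crossing number was introduced by Bukh and Hubard \cite{BH}.
Their main result is the following.

\begin{BHth}
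For any graph $G$ with $n$ vertices and $m\ge4^{41}n$ edges,
$$\crn_4(G)\ge\frac{m^6}{4^{179}\,n^4\log_2^2n}.$$
\end{BHth}

They remark that $\log n$ can be replaced by $\log(n^2/m)$, and that the
logarithmic factors are ``almost certainly superfluous''. I know of no
later improvement. Earlier, \v Zivaljevi\'c \cite{Z} proved that $K_{6,6}$
has a space crossing in every drawing. For other crossing numbers of
graphs see the survey \cite{S}, and for crossing numbers of simplicial
complexes see the recent preprint \cite{HNS}.

The topological idea which we use is due to J.~Viro
\cite[Theorems 2 and 5]{V}.

\begin{Vth}
Let $C_1,C_2,\dots$ be disjoint oriented smooth closed curves in $\R^3$
in general position, and put $l_{ij}=\lk(C_i,C_j)$. Counted with suitable
signs, the number of lines meeting $C_1,\dots,C_4$ in this order is
$l_{12}l_{34}$, and the number of circles and lines meeting
$C_1,\dots,C_6$ in this cyclic order is
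$l_{12}l_{34}l_{56}-l_{23}l_{45}l_{61}$.
\end{Vth}

She reports that Polyak also proved the first formula. Lemmas \ref{L3}
and \ref{L6} below carry both formulas, modulo 2, from products of curves
to arbitrary cycles of a deleted product. The reduction of circles to
lines by an inversion is taken from her paper as well.

Bukh and Hubard use a consequence of the first formula: two linked pairs
of curves have a common secant line. They apply it to many edge-disjoint
subdivisions of $K_6$, each of which contains a linked pair of cycles by
the Conway--Gordon--Sachs theorem. On this route the logarithm cannot be
avoided. A graph with $Cn$ edges may have girth of order $\log n$, and
then it contains only $O(n/\log n)$ edge-disjoint cycles. We use linear
independence in place of disjointness.

The algebraic ingredients have their own history. Gauss degrees of cycles
in the deleted square of a graph make up its Wu invariant, see \cite{T}.
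Ranks of crossing matrices were used by Fulek and Kyn\v cl \cite{FK} to
estimate the $\mathbb Z_2$-genus. Stresses of complexes come from rigidity
theory \cite{Lee}, \cite{TWW}. Adiprasito \cite{A} used Lefschetz
properties of the related face rings to prove that $m\le(k+2)n$ for
$k$-complexes piecewise linearly embedded in $\R^{2k}$. Papadakis and
Petrotou \cite{PP} discovered that, over a field of rational functions of
characteristic 2, the generic face ring of a sphere is anisotropic. Our
Lemma \ref{L5} is modelled on their theorem, although it is proved
directly. The random choice of vertices in Section \ref{s2.6} is the usual
device for proving crossing lemmas, and it appears in \cite{BH} too.

\section{Proofs}\label{s2}

Graphs are the case $k=1$, and the general case costs nothing more, so we
treat all $k$ at once. The main work goes into Theorem \ref{T2}. Theorem
\ref{T1} follows from it by averaging, and circles are considered last.
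Throughout, $r=k+1$ is the number of vertices of a $k$-face, and a face is
identified with its set of vertices.

\subsection{Genericity assumptions}\label{s2.1}

Number the vertices of all the complexes under consideration by
$1,\dots,N$. Adding unused vertices, we may assume that $N\ge2r+1$. Let
$\Delta$ be the $k$-skeleton of the simplex on these vertices. Extend the
given drawing continuously to $\Delta$.

The quadruples of points lying on a line in a given order form a closed
set. So do the sextuples lying on a circle or line: they are those for
which the vectors $(1,a_i,|a_i|^2)$ span a space of dimension at most 3.
Since faces are compact, a sufficiently small perturbation of the drawing
creates no new quadruple of faces met by a line in a given order, and no
new circular crossing. We may therefore assume that $\Delta$ is piecewise
linearly \emph{embedded} in $\R^{2k+1}$, and that its vertical projection
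to $\R^{2k}$ is in general position.

All chains and cohomology have coefficients in the field
$$\F=\F_2(x_{v,j}\mid 1\le v\le N,\ 1\le j\le2r)$$
of rational functions in independent variables $x_{v,j}$. These variables
are unrelated to the drawing. As $\F$ has characteristic 2, no orientations
or signs are needed.

\subsection{Lines meeting a cycle}\label{s2.2}

Let $\Delta_t\subset\Delta^t$ be the \emph{deleted product}, the union of
the cells $\sigma_1\times\dots\times\sigma_t$ with pairwise disjoint
$\sigma_i$. Its dimension is at most $tk$. The \emph{support} of a cellular
chain is the union of the closed cells which have non-zero coefficients.
For $i\ne j$ consider the Gauss map
$$\gamma_{ij}:\Delta_t\to S^{2k}:(a_1,\dots,a_t)\mapsto
\frac{a_j-a_i}{|a_j-a_i|},$$
and put $g_{ij}=\gamma_{ij}^*u$, where $u\in H^{2k}(S^{2k})$ is the
standard generator. The antipodal map has odd degree, so $g_{ij}=g_{ji}$.

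\begin{Lemma}\label{L1}
Let $t$ be even. A product of $t/2$ classes $g_{ij}$ in which one of the
indices $1,\dots,t$ does not occur is zero in $H^{tk}(\Delta_t)$.
\end{Lemma}

\begin{proof}
The product is pulled back from $\Delta_{t-1}$, whose dimension is less
than $tk$.
\end{proof}

\begin{Lemma}\label{L2}
Let $\varphi_1,\dots,\varphi_s:Y\to S^{2k}$ be continuous maps which do not
all agree at any point of $Y$. Then
$\sum_{i}\prod_{j\ne i}\varphi_j^*u=0$.
\end{Lemma}

\begin{proof}
Let $u_j$ be the pull-back of $u$ from the $j$th factor of $(S^{2k})^s$.
The diagonal $\{(y,\dots,y)\}$ meets each submanifold obtained by fixing
one coordinate transversally in one point. Hence its Poincar\'e dual is
$\sum_i\prod_{j\ne i}u_j$. This class vanishes on the complement of the
diagonal, which contains the image of $(\varphi_1,\dots,\varphi_s)$.
\end{proof}

\begin{Lemma}[Product formula for lines]\label{L3}
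Let $Z$ be a cellular $4k$-cycle of $\Delta_4$ with
$\langle g_{12}g_{34},Z\rangle\ne0$. Then there is a cell
$\sigma_1\times\dots\times\sigma_4$ with non-zero coefficient in $Z$ such
that a line meets $\sigma_1,\dots,\sigma_4$ in this order.
\end{Lemma}

\begin{proof}
Four distinct points lie on a line in their order exactly when
$\gamma_{12}=\gamma_{23}=\gamma_{34}$. If this happens nowhere on the
support of $Z$, then by Lemma \ref{L2} the class
$g_{12}g_{23}+g_{23}g_{34}+g_{12}g_{34}$ vanishes on the support. Its
first two summands are zero by Lemma \ref{L1}.
\end{proof}

If $Z$ is a product of four disjoint closed curves, then
$\langle g_{12}g_{34},Z\rangle$ is Viro's product $l_{12}l_{34}$ modulo 2.
Our next task is to produce a large linear family of other cycles.

\subsection{Stresses}\label{s2.3}

To each vertex $v$ assign the vector
$x_v=(x_{v,1},\dots,x_{v,2r})\in\F^{2r}$. Any $2r$ of these vectors are
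linearly independent. For a set $\sigma$ of vertices put
$x_\sigma=\bigwedge_{v\in\sigma}x_v$. For $k$-faces $\sigma$ and $\tau$ put
$$[\sigma,\tau]=x_\sigma\wedge x_\tau\in\Lambda^{2r}\F^{2r}=\F.$$
This is the determinant of the $2r$ vectors involved. It is symmetric in
$\sigma$ and $\tau$, and it vanishes if they have a common vertex.

A \emph{stress} of a subcomplex $K\subset\Delta$ is an $\F$-valued function
$\omega$ on the $k$-faces of $K$ such that
\begin{equation}\label{stress}
\sum_{\sigma\supset\rho}\omega(\sigma)\,x_\sigma=0
\quad\text{for each $(k-1)$-face $\rho$ of $K$.}
\end{equation}
In other words, the multivectors $\omega(\sigma)x_\sigma$ form a $k$-cycle
with coefficients in $\Lambda^r\F^{2r}$. Denote the vector space of stresses
by $S(K)$. Extension by zero makes it a subspace of $S(\Delta)$.

\begin{Lemma}\label{L4}
If $K$ has $m$ faces of dimension $k$ and $n$ faces of dimension $k-1$,
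then $\dim S(K)\ge(m-(k+2)n)_+$. If $k=1$ and $n\ge3$, then
$\dim S(K)\ge\varepsilon(K)$.
\end{Lemma}

\begin{proof}
The sum in \eqref{stress} belongs to the space $x_\rho\wedge\F^{2r}$ of
dimension $2r-k=k+2$. This gives the first inequality.

Let $k=1$. The sums in \eqref{stress} add up to zero, since each edge occurs
in two of them. Thus they form an element of the kernel of the summation map
$\bigoplus_v(x_v\wedge\F^4)\to\Lambda^2\F^4$. For $n\ge3$ this map is onto,
and its kernel has dimension $3n-6$.
\end{proof}

\subsection{Linking form of stresses}\label{s2.4}

For $\omega,\eta\in S(\Delta)$ consider the chain
$$z(\omega,\eta)=\sum_{\sigma,\tau}\omega(\sigma)\,\eta(\tau)\,
[\sigma,\tau]\;\sigma\times\tau$$
of $\Delta\times\Delta$. It is a cycle. Indeed, if $\rho$ is a
$(k-1)$-face, then the coefficient of $\rho\times\tau$ in its boundary is
$\bigl(\sum_{\sigma\supset\rho}\omega(\sigma)x_\sigma\bigr)\wedge
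\eta(\tau)x_\tau=0$, and similarly for $\sigma\times\rho$. Because of the
factor $[\sigma,\tau]$, this cycle lies in $\Delta_2$, even when $\omega$
and $\eta$ have the same support. Put
$$B(\omega,\eta)=\langle g_{12},z(\omega,\eta)\rangle\in\F.$$
This is a bilinear form on $S(\Delta)$. It is symmetric, because the
exchange of factors takes $z(\omega,\eta)$ to $z(\eta,\omega)$ and preserves
$g_{12}$. In characteristic 2 symmetry implies that
\begin{equation}\label{add}
B\Bigl(\sum_ic_i\omega_i,\sum_ic_i\omega_i\Bigr)
=\sum_ic_i^2\,B(\omega_i,\omega_i).
\end{equation}

We need the following classical result \cite{vK}. For $k=1$ it concerns
planar drawings of $K_5$.

\begin{VKth}
Map the $k$-skeleton of a simplex with $2k+3$ vertices to $\R^{2k}$
piecewise linearly and in general position. Then the total number of
intersection points, over all unordered pairs of disjoint $k$-faces, is odd.
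\end{VKth}

\begin{Lemma}[Every stress is linked with itself]\label{L5}
If $\omega\in S(\Delta)$ is non-zero, then $B(\omega,\omega)\ne0$. In
particular, $B$ is non-degenerate on $S(K)$ for every subcomplex $K$.
\end{Lemma}

\begin{proof}
\emph{An upper bound for the dimension.}
Fix a set $W$ of $r+1$ vertices. We claim that a stress $\omega$ which
vanishes on all $k$-faces disjoint from $W$ is zero. Otherwise choose
$\sigma$ with $\omega(\sigma)\ne0$ and with $|\sigma\cap W|$ minimal. Delete
from $\sigma$ a vertex of $W$, and call the result $\rho$. By minimality,
each $k$-face which contains $\rho$ and on which $\omega$ is non-zero has
the form $\rho\cup\{w\}$ with $w\in W\sminus\rho$. Since
$|\rho\cup W|\le2r$, the multivectors $x_\rho\wedge x_w$ for these $w$ are
linearly independent. So \eqref{stress} gives $\omega(\sigma)=0$, a
contradiction. Thus
\begin{equation}\label{dim}
\dim S(\Delta)\le\binom{N-r-1}r.
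\end{equation}

\emph{Elementary stresses.}
Let $T$ be a set of $2r+1=2k+3$ vertices. For $v\in T$ let $\delta_v$ be the
determinant of the vectors $x_w$, $w\in T\sminus\{v\}$. By Cramer's rule,
$\sum_{v\in T}\delta_vx_v=0$. Put
$\omega_T(\sigma)=\prod_{v\in\sigma}\delta_v$ if $\sigma\subset T$, and
$\omega_T(\sigma)=0$ otherwise. This is a stress, since for $\rho\subset T$
$$\sum_{\sigma\supset\rho}\omega_T(\sigma)x_\sigma=
\Bigl(\prod_{v\in\rho}\delta_v\Bigr)\,
x_\rho\wedge\sum_{v\in T}\delta_vx_v=0.$$
Two disjoint $k$-faces $\sigma,\tau\subset T$ leave out a single vertex
$w\in T$, and $[\sigma,\tau]=\delta_w$. Therefore all the cells
$\sigma\times\tau$ with disjoint $\sigma,\tau\subset T$ enter
$z(\omega_T,\omega_T)$ with the same coefficient
$$P_T=\prod_{v\in T}\delta_v.$$
The points of these cells which $\gamma_{12}$ sends to the upward direction
correspond one-to-one to the intersection points of the vertical projections
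of disjoint $k$-faces of $T$. By Van Kampen Theorem their number is odd.
Hence
\begin{equation}\label{PT}
B(\omega_T,\omega_T)=P_T.
\end{equation}

\emph{Leading monomials.}
Order monomials lexicographically, with
$x_{1,1}>x_{1,2}>\dots>x_{1,2r}>x_{2,1}>\cdots$. The leading monomial of the
determinant of $x_{v_1},\dots,x_{v_{2r}}$, where $v_1<\dots<v_{2r}$, is
$\prod_ix_{v_i,i}$. Let $T=\{t_1<\dots<t_{2r+1}\}$. In $\delta_{t_j}$ the
vertex $t_i$ occupies position $i$ if $i<j$, and position $i-1$ if $i>j$.
So the leading monomial of $P_T$ is
$$\prod_{i=1}^{2r+1}x_{t_i,\,i-1}^{\,i-1}\;x_{t_i,\,i}^{\,2r+1-i},$$
where factors with zero exponent are omitted. The two exponents attached to
$t_i$ are odd for even $i$ and even for odd $i$. Thus the exponents of this
monomial, taken modulo 2, determine $t_2,t_4,\dots,t_{2r}$.

Let $\mathcal T$ be the family of all sets
$$T=\{1,\ s_1,\ s_1+1,\ s_2,\ s_2+1,\ \dots,\ s_r,\ s_r+1\}$$
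with $s_1\ge2$, $s_{i+1}\ge s_i+2$ and $s_r\le N-1$. There are
$\binom{N-r-1}r$ of them. Here $t_{2i}=s_i$, so the leading monomials of the
polynomials $P_T$, $T\in\mathcal T$, have exponent vectors which are pairwise
distinct modulo 2. It follows that
\begin{equation}\label{sq}
\sum_{T\in\mathcal T}c_T^2P_T\ne0
\quad\text{whenever the $c_T\in\F$ are not all zero.}
\end{equation}
Indeed, after clearing denominators the $c_T$ are polynomials. The non-zero
summands then have pairwise distinct leading monomials, and the greatest of
these cannot cancel.

\emph{Conclusion.}
By \eqref{add}, \eqref{PT} and \eqref{sq}, every non-trivial combination
$\omega=\sum_{T\in\mathcal T}c_T\omega_T$ has $B(\omega,\omega)\ne0$. In
particular the stresses $\omega_T$, $T\in\mathcal T$, are linearly
independent. By \eqref{dim} they form a basis, so every non-zero stress is
such a combination.
\end{proof}

\subsection{Proof of Theorem 2}\label{s2.5}

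Let $K_1,K_2\subset\Delta$ be vertex-disjoint subcomplexes. Let
$\Pi=\Pi(K_1,K_2)$ be the set of middle pairs described in High-Dimensional
Theorem \ref{GT2}. We show that
\begin{equation}\label{main}
|\Pi|\ge\dim S(K_1)\cdot\dim S(K_2).
\end{equation}
By Lemma \ref{L4}, this proves both Theorem \ref{T2} and High-Dimensional
Theorem \ref{GT2}.

Regard elements of $S(K_1)\otimes S(K_2)$ as functions of two variables, a
$k$-face of $K_1$ and a $k$-face of $K_2$. For two such elements $\Omega$ and
$\Omega'$ define the chain
$$Z(\Omega,\Omega')=\sum\Omega(\sigma_2,\sigma_3)\,
\Omega'(\sigma_1,\sigma_4)\,[\sigma_1,\sigma_2]\,[\sigma_3,\sigma_4]\;
\sigma_1\times\sigma_2\times\sigma_3\times\sigma_4,$$
where $\sigma_1,\sigma_2$ run over the $k$-faces of $K_1$, and
$\sigma_3,\sigma_4$ over those of $K_2$. If $\Omega=\omega\otimes\eta$ and
$\Omega'=\omega'\otimes\eta'$, this chain is
$z(\omega',\omega)\times z(\eta,\eta')$. Since $K_1$ and $K_2$ are disjoint,
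it is a cycle of $\Delta_4$, and the value of $g_{12}g_{34}$ on it is
$B(\omega,\omega')B(\eta,\eta')$. By bilinearity, $Z(\Omega,\Omega')$ is a
cycle of $\Delta_4$ for all $\Omega$ and $\Omega'$, and
$$\langle g_{12}g_{34},Z(\Omega,\Omega')\rangle
=(B\otimes B)(\Omega,\Omega').$$

Let $\Omega\ne0$. By Lemma \ref{L5}, the form $B\otimes B$ on
$S(K_1)\otimes S(K_2)$ is a tensor product of non-degenerate forms. So there
is $\Omega'$ with $(B\otimes B)(\Omega,\Omega')\ne0$. Lemma \ref{L3} provides
faces $\sigma_1,\dots,\sigma_4$, met by a line in this order, whose product
has non-zero coefficient in $Z(\Omega,\Omega')$. Then
$(\sigma_2,\sigma_3)\in\Pi$ and $\Omega(\sigma_2,\sigma_3)\ne0$.

Thus restriction of functions to $\Pi$ is an injective linear map
$S(K_1)\otimes S(K_2)\to\F^\Pi$, and \eqref{main} follows.\qed

\subsection{Proof of Theorem 1}\label{s2.6}

Consider a drawing of a $k$-complex $K$ with $Q$ space crossings. A vertex
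$v$ lies in at most $n$ faces of dimension $k$, since deleting $v$ from them
gives different $(k-1)$-faces. So a $k$-face has a common vertex with at most
$rn$ of the $k$-faces, itself included. Hence the number $D$ of ordered pairs
of disjoint $k$-faces satisfies
\begin{equation}\label{D}
D\ge m^2-rnm.
\end{equation}

Let $0<p\le\frac12$. Put each vertex, independently, into a set $V_1$ with
probability $p$, into a set $V_2$ with probability $p$, and into neither with
probability $1-2p$. Let $K_i$ be the subcomplex of $K$ induced on $V_i$, with
face numbers $m_i$ and $n_i$.

For non-negative numbers $a_i$, $b_i$ one has
\begin{equation}\label{W}
\prod_i(a_i-b_i)_+\ge\prod_ia_i-\sum_ib_i\prod_{j\ne i}a_j.
\end{equation}
Indeed, if some $b_i\ge a_i$, the right-hand side is not positive. Otherwise
this is the inequality $\prod(1-y_i)\ge1-\sum y_i$ for $y_i=b_i/a_i$. Thus
High-Dimensional Theorem \ref{GT2} gives
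$$|\Pi(K_1,K_2)|\ge m_1m_2-(k+2)(n_1m_2+m_1n_2).$$
The expectation of $m_1m_2$ is $p^{2r}D$. The expectations of $n_1m_2$ and
$m_1n_2$ are at most $p^{2r-1}nm$. Therefore
\begin{equation}\label{E}
\mathbb E\,|\Pi(K_1,K_2)|\ge p^{2r}D-2(k+2)\,p^{2r-1}nm.
\end{equation}

On the other hand, each pair in $\Pi(K_1,K_2)$ is contained in a space
crossing which has two faces in $K_1$ and two in $K_2$. Such a crossing
contains at most 4 of these pairs. A given space crossing is distributed in
this way with probability $6p^{4r}$. Together with \eqref{D} and \eqref{E},
this yields
$$24\,p^{4r}Q\ge p^{2r}m^2\Bigl(1-\frac{rn}m-\frac{2(k+2)n}{pm}\Bigr).$$
Suppose that $m\ge(6k+10)n$, and take $p=(3k+5)n/m\le\frac12$. The expression
in parentheses is at least
$$1-\frac{k+1}{6k+10}-\frac{2k+4}{3k+5}=\frac{k+1}{6k+10}\ge\frac18.$$
So $Q\ge m^2/(192\,p^{2k+2})$, which is High-Dimensional Theorem \ref{GT1}.
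For $k=1$ we get Theorem \ref{T1}, since $192\cdot8^4=786432<10^6$.\qed

\head{Proof of the Corollary of Theorem 2.}
Let $k=1$ and $p=\frac12$. Let $D'$ be the number of ordered pairs of disjoint
edges contained in space crossings. Then
$\mathbb E\,|\Pi(K_1,K_2)|\le D'/16$, and \eqref{E} gives $D'\ge D-12nm$. So
at most $6nm$ unordered pairs are missing.\qed

\subsection{Circles Meeting Faces}\label{s2.7}

The next lemma takes the place of Lemma \ref{L3}.

\begin{Lemma}[Product formula for circles]\label{L6}
Let $Z$ be a cellular $6k$-cycle of $\Delta_6$ with
$$\langle g_{12}g_{34}g_{56}+g_{23}g_{45}g_{61},\,Z\rangle\ne0.$$
Then there is a cell $\sigma_1\times\dots\times\sigma_6$ with non-zero
coefficient in $Z$ such that a circle or line meets all of
$\sigma_1,\dots,\sigma_6$.
\end{Lemma}

\begin{proof}
For $(a_1,\dots,a_6)\in\Delta_6$ and $i\ge2$, let $a_i'$ be the image of $a_i$
under the inversion in the unit sphere centered at $a_1$. For $i=2,\dots,5$
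let $\varphi_i\in S^{2k}$ be the direction from $a'_i$ to $a'_{i+1}$, and put
$h_i=\varphi_i^*u$. We claim that
$$h_i=g_{i,i+1}+g_{1,i}+g_{1,i+1}.$$
All four classes come from the space of triples $(a_1,a_i,a_{i+1})$ of
distinct points of $\R^{2k+1}$. The $2k$th homology of this space is generated
by three spheres. In each of them one of the points runs over a small sphere
around another one, while the two others stay fixed (see \cite{FH}). The
right-hand side takes the value 1 on each of these spheres. So does $h_i$: if
$a_{i+1}$ runs around $a_i$, then $a'_{i+1}$ runs around $a'_i$; if one of
$a_i$, $a_{i+1}$ runs around $a_1$, then its image runs over a large sphere
enclosing the image of the other. The claim is proved.

Where $\varphi_2=\dots=\varphi_5$, the points $a_2',\dots,a_6'$ are collinear,
and so $a_1,\dots,a_6$ lie on a circle or line. Suppose that this happens
nowhere on the support of $Z$. By Lemma \ref{L2}, the class
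$$h_2h_3h_4+h_3h_4h_5+h_2h_3h_5+h_2h_4h_5$$
vanishes on the support. Expand it and apply Lemma \ref{L1}. The first two
summands disappear, since they omit the index 6 and the index 2,
respectively. The other two become
$$h_2h_3h_5=(g_{12}g_{34}+g_{23}g_{14})\,g_{56},\qquad
h_2h_4h_5=g_{23}\,(g_{45}g_{16}+g_{14}g_{56}).$$
Their sum is $g_{12}g_{34}g_{56}+g_{23}g_{45}g_{61}$, and we have a
contradiction.
\end{proof}

The second summand in Lemma \ref{L6} could cancel the first one. We get rid of
it by passing to subspaces, at the cost of a constant factor. Put
$$b=\binom{2r}r^2,\qquad a=k+2+2b.$$

\begin{Lemma}\label{L7}
Let $K_1,K_2,K_3\subset\Delta$ be pairwise vertex-disjoint subcomplexes, with
face numbers $m_i$ and $n_i$. The number of circular crossings with two faces
in each $K_i$ is at least
$$\frac1{32b}\prod_{i=1}^3(m_i-an_i)_+.$$
\end{Lemma}

\begin{proof}
Put $S_i=S(K_i)$ and $s_i=\dim S_i$. Let $I$ run over the $r$-element subsets
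of $\{1,\dots,2r\}$. For a stress $\omega$, the $I$th coordinates of the
multivectors $\omega(\sigma)x_\sigma$ form an ordinary $k$-cycle $\omega^I$.
Laplace expansion of $[\sigma,\tau]$ gives, in $\Delta\times\Delta$,
\begin{equation}\label{Lap}
z(\omega,\eta)=\sum_I\omega^I\times\eta^{\bar I},
\end{equation}
where $\bar I$ is the complement of $I$.

For $\omega\in S_1$ and $\eta\in S_2$ the cycles $\omega^I$ and $\eta^J$ are
disjoint. Their linking numbers
$\lk(\omega^I,\eta^J)=\langle g_{12},\omega^I\times\eta^J\rangle$ are $b$
bilinear forms on $S_1\times S_2$. There are subspaces $A_1\subset S_1$ and
$A_2\subset S_2$, orthogonal to each other for all these forms, with
\begin{equation}\label{A}
\dim A_1\cdot\dim A_2\ge\frac{(s_1-2b)_+(s_2-2b)_+}{4b}.
\end{equation}
Indeed, if $s_1\le s_2$, take any $A_1$ of dimension $\lfloor s_1/2b\rfloor$,
and let $A_2$ consist of all stresses orthogonal to $A_1$ for all $b$ forms.
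Then $\dim A_2\ge s_2-s_1/2\ge s_2/2$. The case $s_2\le s_1$ is symmetric.

Consider the cycle
$$Z=z(\omega_1,\omega_2)\times z(\omega_3,\omega_4)\times
z(\omega_5,\omega_6)$$
of $\Delta_6$, where $\omega_1\in S_1$, $\omega_2\in A_1$, $\omega_3\in A_2$,
$\omega_4\in S_2$ and $\omega_5,\omega_6\in S_3$. The value of
$g_{12}g_{34}g_{56}$ on it is
$B(\omega_1,\omega_2)B(\omega_3,\omega_4)B(\omega_5,\omega_6)$. The value of
$g_{23}g_{45}g_{61}$ is zero. To see this, observe that the maps
$\gamma_{23}$, $\gamma_{45}$ and $\gamma_{61}$ are defined on the whole product
$K_1^2\times K_2^2\times K_3^2$. There we may expand $Z$ by \eqref{Lap}. The
value becomes a sum of products of three linking numbers, and each product has
a factor $\lk(\omega_2^I,\omega_3^J)=0$.

The cycle $Z$ is multilinear in the six stresses. Put
$\Omega=\omega_2\otimes\omega_3\otimes\omega_5$ and
$\Omega'=\omega_1\otimes\omega_4\otimes\omega_6$, and extend bilinearly. We
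obtain cycles $Z(\Omega,\Omega')$ for all $\Omega\in A_1\otimes A_2\otimes S_3$
and $\Omega'\in S_1\otimes S_2\otimes S_3$, with
$$\langle g_{12}g_{34}g_{56}+g_{23}g_{45}g_{61},\,Z(\Omega,\Omega')\rangle
=(B\otimes B\otimes B)(\Omega,\Omega').$$
The coefficient of $\sigma_1\times\dots\times\sigma_6$ in $Z(\Omega,\Omega')$
has the factor $\Omega(\sigma_2,\sigma_3,\sigma_5)$.

Let $\Omega\ne0$. By Lemma \ref{L5}, the right-hand side is non-zero for some
$\Omega'$. By Lemma \ref{L6}, there is a circular crossing with two faces in
each $K_i$ such that $\Omega$ is non-zero on one of the 8 triples formed by
taking one of its faces from each $K_i$. As in Section \ref{s2.5}, it follows
that there are at least $\frac18\,s_3\dim A_1\dim A_2$ such crossings.

It remains to apply \eqref{A} and the inequality
$(s_i-2b)_+\ge(m_i-an_i)_+$. The latter follows from Lemma \ref{L4} if
$n_i\ge1$, and is trivial if $n_i=0$.
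\end{proof}

\head{Proof of Theorem 3.}
Consider a drawing of a $k$-complex $K$ with $R$ circular crossings. Suppose
that $m\ge18an>0$, and put $p=6an/m\le\frac13$. Put each vertex, independently,
into at most one of three sets, choosing each set with probability $p$. Let
$K_1$, $K_2$, $K_3$ be the induced subcomplexes.

A given circular crossing has two faces in each $K_i$ with probability
$90p^{6r}$. As in \eqref{D}, there are at least $m^3-3rnm^2$ ordered triples of
pairwise disjoint $k$-faces. So the expectation of $m_1m_2m_3$ is at least
$p^{3r}(m^3-3rnm^2)$, while that of $n_1m_2m_3$ is at most $p^{3r-1}nm^2$. Now
Lemma \ref{L7} and \eqref{W} give
$$32b\cdot90\,p^{6r}R\ \ge\
p^{3r}m^3\Bigl(1-\frac{3rn}m-\frac{3an}{pm}\Bigr)\ \ge\
p^{3r}m^3\Bigl(1-\frac16-\frac12\Bigr).$$
Hence
$$R\ge\frac1{8640\,b\,(6a)^{3k+3}}\left(\frac{m^{k+2}}{n^{k+1}}\right)^3.$$
This is High-Dimensional Theorem \ref{GT3} with $C_k=18a$. For $k=1$ we have
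$b=36$, $a=75$ and $18a=1350$, which gives Theorem \ref{T3}.\qed

\end{document}
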